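\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,bm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\y}{\mathbf y}\newcommand{\uu}{\mathbf u}\newcommand{\vv}{\mathbf v}
\newcommand{\w}{\mathbf w}\newcommand{\z}{\mathbf z}\newcommand{\p}{\mathbf p}
\newcommand{\q}{\mathbf q}\newcommand{\n}{\mathbf n}\newcommand{\e}{\mathbf e}
\newcommand{\av}{\mathbf a}\newcommand{\bv}{\mathbf b}\newcommand{\f}{\mathbf f}
\newcommand{\h}{\mathbf h}\newcommand{\F}{\mathbf F}\newcommand{\G}{\mathbf G}
\newcommand{\U}{\mathbf U}\newcommand{\N}{\mathbf N}\newcommand{\Sv}{\mathbf S}
\newcommand{\ta}{\bm\tau}\newcommand{\ph}{\bm\varphi}\newcommand{\Sg}{\bm\Sigma}
\newcommand{\Ph}{\bm\Phi}\newcommand{\xv}{\bm\xi}
\newcommand{\E}{\mathbb E}\newcommand{\Pj}{\mathbb P}\newcommand{\LL}{\mathbb L}
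\newcommand{\Oo}{\mathcal O}\newcommand{\W}{\mathcal W}\newcommand{\X}{\mathcal X}
\newcommand{\Y}{\mathcal Y}\newcommand{\Lo}{\mathcal L}\newcommand{\A}{\mathcal A}
\newcommand{\Rr}{\mathcal R}\newcommand{\M}{\mathcal M}\newcommand{\K}{\mathcal K}
\newcommand{\B}{\mathcal B}\newcommand{\eps}{\varepsilon}
\newcommand{\dG}{\nabla_{\y}\G}
\DeclareMathOperator{\curl}{curl}\DeclareMathOperator{\dv}{div}

\begin{document}
\title[Stochastic Navier--Stokes control at arbitrary viscosity]
{Boundary control of stochastic Navier--Stokes flows at arbitrary viscosity: the critical growth of the noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study velocity tracking for the stochastic Navier--Stokes equations in a bounded planar domain, controlled through non-homogeneous Navier-slip conditions. Chemetov and Cipriano obtained the first-order optimality condition for a noise that decays at large velocities and is small compared with the viscosity. We prove it for every viscosity, time horizon and noise intensity, provided that the noise coefficient grows at most like $\|\y\|_2^{\theta}$ with $\theta<1/2$. The main step is to show that the growth rate of the linearized equation has all exponential moments. The range of $\theta$ is optimal. For a noise with $\theta=1/2$, and for linear multiplicative noise of any nonzero intensity, we construct problems whose unique optimal control violates the condition.
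\end{abstract}

\maketitle
\tableofcontents

\textit{Mathematics Subject Classification}: 60H15, 76D55, 93E20, 49K45, 76E09.

\medskip
\textit{Key words}: Stochastic Navier--Stokes equations, Navier-slip conditions, Adjoint equation, Optimality conditions, Exponential moments, Unstable vortex.

\section{Introduction}

An optimal control of a viscous flow is usually characterized by an adjoint equation and a variational inequality. For deterministic planar flows this characterization needs no restriction on the viscosity; see \cite{CC17} for injection and suction through a slip boundary.

Noise creates a difficulty. The energy estimate for the equation linearized at a flow $\y$ contains the factor $\exp(C\int_0^T\|\nabla\y\|_2^2\,dt)$, which need not have a finite expectation. One can put a stopping time into the cost functional, as in \cite{BT,TC}. One can also impose conditions that make this factor integrable. This is the approach of Chemetov and Cipriano \cite{CC25}, whose problem we study here. For earlier work on distributed controls see \cite{L00}.

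Let $\Oo\subset\mathbb R^2$ be a bounded domain with boundary $\Gamma$. The velocity satisfies
\begin{equation}\label{NS}
\begin{cases}
d\y=(\nu\Delta\y-(\y\cdot\nabla)\y-\nabla\pi)\,dt+\G(t,\y)\,d\W_t,\quad \dv\y=0
&\text{in }\Oo_T,\\
\y\cdot\n=a,\qquad [2D(\y)\n+\alpha\y]\cdot\ta=b&\text{on }\Gamma_T,\\
\y(0)=\y_0&\text{in }\Oo .
\end{cases}
\end{equation}
Here $\Oo_T=(0,T)\times\Oo$, $\Gamma_T=(0,T)\times\Gamma$, $D(\y)$ is the symmetric gradient, and $\nu,\alpha>0$. The outer normal $\n$ and the tangent $\ta$ form a positively oriented frame. Given $\lambda_1,\lambda_2>0$ and a target $\y_d$, problem $(\mathcal P)$ is to minimize
\[
J(a,b)=\frac12\,\E\int_{\Oo_T}|\y-\y_d|^2+\frac12\,\E\int_{\Gamma_T}(\lambda_1a^2+\lambda_2b^2)
\]
over a set $\A$ of bounded predictable controls $(a,b)$.

Well-posedness of \eqref{NS} for Lipschitz $\G$, and existence of a minimizer for compact $\A$, are proved in \cite{CC24}. The first-order condition is Theorem 10.1 of \cite{CC25}, the strongest result on it that we know. Besides differentiability of $\G$, that theorem has three restrictions:
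\begin{enumerate}
\item[(i)] $\|\G(t,\y)\|_2^2\le L/(1+\|\y\|_2^2)$, which excludes even additive noise;
\item[(ii)] $\dG$ is bounded in $H^1$ as well as in $L_2$;
\item[(iii)] the viscosity is large or the noise is small. In particular $\nu^2e^{-2r_*T}/L$ must exceed $C\max(\nu^{-2},1)$, where $r_*$ grows with the size of the controls.
\end{enumerate}
Theorem \ref{main} below removes (ii) and (iii) and replaces (i) by
\begin{equation}\label{growth}
\|\G(t,\y)\|_2\le K(1+\|\y\|_2)^\theta,\qquad 0\le\theta<\tfrac12,
\end{equation}
with $K$ arbitrary. One would like to reach all Lipschitz coefficients, that is, $\theta=1$. Theorem \ref{counter} shows that this is impossible. For all $\nu,T>0$ the statement fails at $\theta=1/2$, and it also fails for linear noise of arbitrarily small intensity. Thus $\theta<1/2$ is the exact range of exponents. We do not decide finer cases, such as $\|\G\|_2=o(\|\y\|_2^{1/2})$.

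The threshold comes from two rates. The flow reaches size $R$ with probability at most about $\exp(-cR^{2-2\theta})$. We show that, outside an event of comparable probability, perturbations grow by at most $\exp(CR^{1+\eps})$, whereas the energy estimate gives $\exp(CR^2)$. An unstable vortex of size $R$ does amplify them by $\exp(cR)$.

On the torus, with smooth additive noise, a subquadratic bound of this kind follows from the enstrophy balance; see Hairer and Mattingly \cite[Lemma 4.10]{HM}. Here the boundary produces vorticity, and the noise and the initial velocity lie only in $L_2$. We therefore approximate the state by a smoother field, driven towards it by a nonlinear feedback. This is a variant of the nudging used in data assimilation \cite{AOT} and in asymptotic coupling \cite{GMR}. The vorticity of the smoother field is controlled by a maximum principle argument, an idea that goes back, for Navier conditions, to \cite{CMR,LNP}. The adjoint state is constructed by transposition, as in \cite{LZ}. The counterexample uses a piecewise constant unstable vortex which is then smoothed, following Castro, Faraco, Mengual and Solera \cite{CFMS}.

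Section \ref{s2} fixes the setting and Section \ref{s3} proves the exponential estimate. Sections \ref{s4} and \ref{s5} treat the linearized equation and the derivative of the state. The adjoint equation and the duality relation occupy Sections \ref{s6} and \ref{s7}. The optimality condition is proved in Section \ref{s8} and the counterexamples in Section \ref{s9}.

\section{Functional setting and preliminary results}\label{s2}

We assume $\Gamma\in C^3$. Let $H$ and $V$ consist of the divergence-free fields in $L_2(\Oo)$ and $H^1(\Oo)$, respectively, that are tangent to $\Gamma$. Let $\Pj$ be the orthogonal projection onto $H$. We write $(\cdot,\cdot)$ for the $L_2$ product, $\|\cdot\|_r$ for the $L_r(\Oo)$ norm, and
\[
(\vv,\z)_V=2(D\vv,D\z)+\alpha\int_\Gamma\vv\cdot\z,\qquad \vv,\z\in H^1 .
\]
By Korn's inequality this form gives a norm on $V$ equivalent to that of $H^1$. The associated Stokes operator is $A$. We abbreviate $L_r(0,T;X)$ to $L_r(X)$ and set
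\[
\X=C([0,T];L_2)\cap L_2(H^1),\qquad \Y=L_2(H^2)\cap H^1(0,T;L_2).
\]
Recall that $\Y\subset C([0,T];H^1)$. For $2\le r<\infty$ we use
\begin{gather}
\|\vv\|_r\le C\|\vv\|_2^{2/r}\|\vv\|_{H^1}^{1-2/r},\qquad
\|\vv\|_{L_2(\Gamma)}^2\le C\|\vv\|_2\|\vv\|_{H^1},\label{GN}\\
\|\vv\|_{W^1_r}\le C(\|\curl\vv\|_r+\|\vv\|_2)\qquad(\vv\in V).\label{divcurl}
\end{gather}

We also use the regularity theory of the Stokes problem \cite{SS,AR}. Let $\F\in L_2$ and $\h\in H^{1/2}(\Gamma)$, and let $\vv\in V$ satisfy $(\vv,\ph)_V=(\F,\ph)+\int_\Gamma\h\cdot\ph$ for all $\ph\in V$. Then $-\Delta\vv+\nabla\pi=\F$, $[2D(\vv)\n+\alpha\vv-\h]\cdot\ta=0$, and
\begin{equation}\label{stokes}
\|\vv\|_{H^2}+\|\nabla\pi\|_2\le C(\|\F\|_2+\|\h\|_{H^{1/2}(\Gamma)}).
\end{equation}
If $\kappa$ is the curvature of $\Gamma$, every $\vv\in D(A)$ satisfies \cite{CMR}
\begin{equation}\label{bc}
\curl\vv=(2\kappa-\alpha)\,\vv\cdot\ta\quad\text{on }\Gamma .
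\end{equation}

Finally, for $\bv\in L_4(\Oo_T)$, $\F\in L_2(\Oo_T)$ and $\vv(0)\in V$, the Oseen equation
\begin{equation}\label{oseen}
\partial_t\vv+\nu A\vv+\Pj(\bv\cdot\nabla)\vv=\Pj\F
\end{equation}
has a unique solution in the energy class. It lies in $\Y\cap L_2(D(A))$ and depends continuously on $(\bv,\F)$ in that space. This follows by Galerkin's method from the bound $\|(\bv\cdot\nabla)\vv\|_2\le\eps\|A\vv\|_2+C_\eps\|\bv\|_4^2\|\vv\|_V$.

Let $\W$ be an $m$-dimensional Wiener process on $(\Omega,\mathcal F,P)$. Let $(\mathcal F_t)$ be the augmented filtration generated by $\W$ and an independent $\sigma$-field $\mathcal F_0$, and put $\E_t=\E(\,\cdot\,|\mathcal F_t)$. For a space $E$ of paths, $\LL_r(E)$ denotes the predictable processes whose $E$-norm is in $L_r(\Omega)$. Fix $p\in(2,\infty)$. As in \cite{CC25}, put
\[
\|(a,b)\|_{\mathcal H_p}=\|a\|_{W_p^{1-1/p}}+\|\partial_ta\|_{H^{-1/2}}+\|b\|_{W_p^{-1/p}}+\|b\|_{L_2}+\|\partial_tb\|_{H^{-1/2}},
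\]
all norms being taken on $\Gamma$. Until Section \ref{s9} we make the following assumptions.
\begin{enumerate}
\item[(H1)] The datum $\y_0\in L_\infty(\Omega;L_2)$ is $\mathcal F_0$-measurable and divergence free. The set $\A$ is convex and bounded in $L_\infty(\Omega\times(0,T);\mathcal H_p)$. Its elements are predictable and satisfy $\int_\Gamma a=0$ and $a(0)=\y_0\cdot\n$.
\item[(H2)] The map $\G:[0,T]\times L_2(\Oo)\to H^m$ is measurable. It is $K$-Lipschitz and G\^ateaux differentiable in $\y$, and it satisfies \eqref{growth}.
\item[(H3)] $\y_d\in\LL_k(L_2(\Oo_T))$ for some $k\in[2,\infty)$.
\end{enumerate}
Constants may depend on $\Oo,\nu,\alpha,T$, on the bounds in (H1)--(H2), and on fixed exponents.

\begin{remark}\rm
The paper \cite{CC25} states $\Gamma\in C^2$, but it uses \eqref{stokes}, which needs more. Indeed, by \eqref{bc}, an $H^2$ solution forces $\kappa$ to be locally in $H^{1/2}$ wherever $\vv\cdot\ta\ne0$. Convexity of $\A$ and the form of the filtration are also used there, to take variations and to solve backward equations. A non-adapted target can be replaced by its predictable projection, which changes $J$ by a constant.
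\end{remark}

We take two facts from \cite[Lemma 2.2, Theorems 2.4 and 3.1]{CC25}; see also \cite{CC24}. First, the stationary Stokes problem with boundary data $(a,b)$ has a divergence-free solution $\av$, linear in $(a,b)$, such that
\begin{equation}\label{lift}
\av\cdot\n=a,\quad(\av,\ph)_V=\int_\Gamma b\,\ph\cdot\ta\quad(\ph\in V),\quad
\|\av\|_{W^1_p}+\|\partial_t\av\|_2\le C\|(a,b)\|_{\mathcal H_p}.
\end{equation}
Second, \eqref{NS} has a unique solution $\y=\uu+\av$ with $\uu$ adapted and a.s.\ in $C([0,T];H)\cap L_2(V)$. It solves, in $V'$,
\begin{equation}\label{ueq}
d\uu+[\nu A\uu+\Pj(\uu\cdot\nabla)\uu]\,dt=\h\,dt+\G(t,\y)\,d\W_t,
\end{equation}
where $\h=-\Pj[\partial_t\av+(\av\cdot\nabla)\uu+(\y\cdot\nabla)\av]$. Since $p>2$, \eqref{lift} gives
\begin{equation}\label{hb}
\|\h\|_2\le C(1+\|\uu\|_V).
\end{equation}

\section{Exponential integrability of the growth rate}\label{s3}

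For $\y\in H^1$ define
\[
\ell(\y)=\max\Big\{0,\ \sup_{\z\in V,\ \|\z\|_2=1}\Big(|((\z\cdot\nabla)\y,\z)|-\frac\nu4\|\z\|_V^2\Big)\Big\}.
\]
Let $2<r<\infty$ and $r'=r/(r-1)$. We have $|((\z\cdot\nabla)\vv,\z)|\le\|\nabla\vv\|_r\|\z\|_{2r'}^2$, so \eqref{GN} and Young's inequality give
\begin{equation}\label{ell}
\ell(\vv+\w)\le C\|\nabla\vv\|_r^{r'}+C\|\nabla\w\|_2^2 .
\end{equation}
The function $\ell$ is convex and locally bounded, hence continuous. For the state $\y$, the process $\Lambda(t)=\int_0^t\ell(\y(s))\,ds$ is therefore adapted.

\begin{proposition}\label{exp}
Let $1<\beta<2-2\theta$ and $(a,b)\in\A$. There is a random variable $\Rr\ge1$ with $\E\exp(\Rr^\beta)\le C$ such that, almost surely, $\y=\y^1+\y^2$ and
\begin{equation}\label{split}
\Lambda(T)+\|\y^1\|_{L_\infty(\Oo_T)}+\int_0^T\|\y^2\|_4^4\,dt\le\Rr .
\end{equation}
In particular $e^{\Rr}$ and $e^{\Lambda(T)}$ have moments of all orders.
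\end{proposition}

The splitting is not claimed to be adapted. The proof needs two lemmas. The first is deterministic, and its point is that the bound is \emph{linear} in the data.

\begin{lemma}\label{vort}
Let $2<q<s<\infty$ and $1/s+1/s_1=1/2$. There is $c_0>0$ with the following property. Let $I=(t_0,T)$ with $t_0\ge0$, let $\F\in L_2(I;L_q)$, and let $\w\in L_4(I\times\Oo)$ satisfy $\|\w\|_{L_{s_1}(I;L_s)}<c_0$. Suppose that $\vv\in L_2(I;D(A))\cap H^1(I;H)$, $\vv(t_0)\in D(A)$, and
\[
\partial_t\vv+\nu A\vv+\Pj((\vv+\w)\cdot\nabla)\vv=\Pj\F .
\]
Then, for each $r<\infty$,
\[
\|\vv\|_{L_\infty(I\times\Oo)}+\|\nabla\vv\|_{L_2(I;L_r)}\le C_r\big(\|\vv(t_0)\|_{W^1_q}+\|\F\|_{L_2(I;L_q)}\big).
\]
\end{lemma}

\begin{proof}
\textit{Step 1. Bounded $\vv$ and $\w$.} In this case $\F_1=\F-(\w\cdot\nabla)\vv$ lies in $L_2(I;L_q)$. Put $Q=\|\vv(t_0)\|_{W^1_q}+\|\F_1\|_{L_2(I;L_q)}$. The energy inequality gives $\sup_I\|\vv\|_2\le CQ$. The vorticity $\omega=\curl\vv\in L_2(I;H^1)$ solves
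\[
\partial_t\omega+\vv\cdot\nabla\omega-\nu\Delta\omega=\curl\F_1\quad\text{in }L_2(I;H^{-1}).
\]
By \eqref{bc}, $|\omega|\le M:=\|2\kappa-\alpha\|_{L_\infty(\Gamma)}\|\vv\|_{L_\infty(I\times\Oo)}$ on $\Gamma$. Hence $\eta=(|\omega|-M)_+$ belongs to $L_2(I;H^1_0)$.

Let $\beta_n$ be the even convex function with $\beta_n(0)=0$ and
\[
\beta_n'(\omega)=\operatorname{sign}(\omega)\,\eta\,(\eta\wedge n)^{q-2}.
\]
We test the equation with $\beta_n'(\omega)$. The chain rule follows by mollification in time, which preserves the bound $|\omega|\le M$ on $\Gamma$. The transport term vanishes, and Young's inequality gives
\[
\frac d{dt}\int_\Oo\beta_n(\omega)+\frac\nu2\int_\Oo\beta_n''(\omega)|\nabla\omega|^2
\le C\|\F_1\|_q^2\,\|\eta\wedge n\|_q^{q-2}.
\]
Since $q\beta_n(\omega)\ge(\eta\wedge n)^q$, we can integrate and let $n\to\infty$ to obtain
\begin{equation}\label{eta}
\sup_I\|\eta\|_q^q+\int_I\|\nabla(\eta^{q/2})\|_2^2\,dt\le CQ^q .
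\end{equation}

The embedding $W^1_q\subset L_\infty$ is compact. Together with \eqref{divcurl} and $|\omega|\le\eta+M$, this gives
\[
\|\vv\|_{L_\infty(I\times\Oo)}\le\eps\sup_I\|\omega\|_q+C_\eps Q\le C\eps\|\vv\|_{L_\infty(I\times\Oo)}+C_\eps Q .
\]
So $\|\vv\|_{L_\infty(I\times\Oo)}+M\le CQ$. Apply \eqref{GN} to $\eta^{q/2}$, and then use \eqref{eta} and \eqref{divcurl}:
\[
\|\nabla\vv\|_{L_j(I;L_r)}\le C_rQ\qquad\text{whenever } q<r<\infty,\quad \frac1j+\frac1r=\frac1q .
\]
For $j=s$, H\"older's inequality yields $\|(\w\cdot\nabla)\vv\|_{L_2(I;L_q)}\le Cc_0Q$. If $c_0$ is small, it follows that $Q\le2(\|\vv(t_0)\|_{W^1_q}+\|\F\|_{L_2(I;L_q)})$. As $j>2$ always, the assertion follows.

\textit{Step 2. The general case.} Put $\bv_n=(\vv+\w)1_{\{|\vv+\w|\le n\}}$ and $\F_n=\F1_{\{|\F|\le n\}}$. Let $\vv_n$ solve \eqref{oseen} on $I$ with these data and with $\vv_n(t_0)=\vv(t_0)$. Then $\vv_n\to\vv$ in $L_2(I;H^2)\cap C(\bar I;H^1)$.

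Since $\F_n-(\bv_n\cdot\nabla)\vv_n\in L_\infty(I;L_2)$, Duhamel's formula shows that $\vv_n$ is bounded in time with values in $D(A^{3/4})\subset H^{3/2}\subset L_\infty$. Thus $\vv_n$ and $\w_n=\bv_n-\vv_n$ are bounded functions. Moreover $\w_n\to\w$ in $L_{s_1}(I;L_s)$. Step 1 applies to $(\vv_n,\w_n,\F_n)$ for large $n$, and we pass to the limit.
\end{proof}

\begin{lemma}\label{energy}
Put $Y(t)=1+\|\uu(t)\|_2^2+\nu\int_0^t\|\uu\|_V^2\,ds$. For all large $R$ there is an event $\Omega'_R$, whose complement has probability at most $C\exp(-cR^{2-2\theta})$, on which
\[
\sup_{[0,T]}Y\le CR^2,\qquad\sup_{[0,R^{-2}]}Y\le C_1 .
\]
In particular $\y\in\LL_r(\X)$ for every $r<\infty$, uniformly over $\A$.
\end{lemma}

\begin{proof}
By It\^o's formula and \eqref{hb}, $dY\le CY\,dt+2(\G,\uu)\,d\W_t$. Also $|(\G,\uu)|\le CY^{(1+\theta)/2}$. By concavity, $Z=Y^{(1-\theta)/2}$ satisfies $dZ\le CZ\,dt+dM$, where $M$ is a continuous martingale with $d\langle M\rangle\le C\,dt$. Hence
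\[
Z(t)\le C\Big(1+\sup_{[0,t]}|M|\Big),\qquad P\Big(\sup_{[0,t]}|M|>x\Big)\le2e^{-cx^2/t}.
\]
Take $(t,x)=(T,R^{1-\theta})$ and $(t,x)=(R^{-2},1)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{exp}]
Put $\delta=(1-2\theta)/4$ and $s=2+\delta$, and fix an integer $n\ge2/\delta$. Choose $q\in(2,s)$ close to $2$ and $r$ large. With $\rho=1-2/q$ and $\gamma=(1+2\rho)r'$, we may then assume that
\begin{equation}\label{gam}
\gamma\beta<2-2\theta .
\end{equation}
Let $R$ be large. On $\Omega_R'$ we have
\begin{equation}\label{Gh}
\sup_{[0,T]}\|\G(t,\y)\|_2\le CR^\theta,\qquad\int_0^T\|\h\|_2^2\,dt\le CR^2 .
\end{equation}

\textit{Step 1. The auxiliary field.} Let $\sigma=\inf\{t:\nu\|\uu(t)\|_V^2\le2C_1R^2\}\wedge T$. This is a stopping time, because closed balls of $V$ are closed in $H$. On $\Omega_R'$ we have $\sigma\le R^{-2}$ and $\|\uu(\sigma)\|_V\le CR$.

Let $\vv(\sigma)$ be the projection of $\uu(\sigma)$ onto the eigenspaces of $A$ with eigenvalues at most $R^4$. On $\Omega_R'$ we have $\|\vv(\sigma)\|_V\le CR$ and $\|\vv(\sigma)\|_{H^2}\le CR^3$, and therefore
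\begin{equation}\label{init}
\|\vv(\sigma)\|_{W^1_q}\le CR^{1+2\rho},\qquad\|\uu(\sigma)-\vv(\sigma)\|_2\le CR^{-1}.
\end{equation}
Put $\psi(x)=1+(R^{2\delta}x)^n$. On $[\sigma,T]$ define $\vv$ by
\begin{equation}\label{nudge}
\partial_t\vv+\nu A\vv+\Pj(\uu\cdot\nabla)\vv=\F,\qquad\F=R\,\psi(\|\w\|_2^2)\,\w,\qquad\w=\uu-\vv .
\end{equation}
We solve this equation pathwise by Galerkin's method. Since $(\F,\vv)\le0$ whenever $\|\vv\|_2\ge\|\uu\|_2$, the approximations are bounded in $H$. So $\F$ is bounded in $H$, and the estimates for \eqref{oseen} apply. The solution is unique because $\F$ is locally Lipschitz on $H$. It is adapted and belongs to $L_2(\sigma,T;D(A))\cap H^1(\sigma,T;H)$. On $[0,\sigma)$ we set $\vv=0$ and $\w=\uu$.

\textit{Step 2. Estimates of $\w$ and $\F$.} On $[\sigma,T]$,
\[
d\w+[\nu A\w+\Pj(\uu\cdot\nabla)\w+\F]\,dt=\h\,dt+\G\,d\W_t .
\]
Let $X=\|\w\|_2^2$ and $\Psi(x)=\int_0^x\psi$, and write $\psi$ for $\psi(X)$. We have $((\uu\cdot\nabla)\w,\w)=0$ and $\psi+2X\psi'\le(2n+1)\psi$. Hence It\^o's formula gives
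\begin{multline}\label{ito}
R\,d\Psi(X)+2\nu R\psi\|\w\|_V^2\,dt+2\|\F\|_2^2\,dt\\
\le\big[2(\F,\h)+(2n+1)R\psi\|\G\|_2^2\big]dt+2\,dM,
\end{multline}
where now $M(t)=\int_0^t1_{\{t'>\sigma\}}(\F,\G)\,d\W_{t'}$.

On $\Omega_R'$ we have $R\psi\|\G\|_2^2\le CR^{2-4\delta}\psi$. If $X\le R^{-2\delta}$, this is at most $CR^2$. If $X>R^{-2\delta}$, then $\|\F\|_2^2=R^2\psi^2X\ge R^{2-2\delta}\psi$, and the same quantity is at most $CR^{-2\delta}\|\F\|_2^2$. So, for large $R$,
\[
2(\F,\h)+(2n+1)R\psi\|\G\|_2^2\le\|\F\|_2^2+2\|\h\|_2^2+CR^2 .
\]
By the exponential martingale inequality, outside an event of probability $\exp(-c_1R^{2-2\theta})$ we have
\[
M(t)\le R^2+\tfrac12c_1R^{-2\theta}\langle M\rangle_t\quad\text{for all }t .
\]
Let $\Omega_R$ be the part of $\Omega'_R$ where this holds. If $c_1$ is small, \eqref{Gh} gives $2M(t)\le2R^2+\frac12\int_\sigma^t\|\F\|_2^2$ on $\Omega_R$. Also $R\Psi(X(\sigma))\le C$ by \eqref{init}. Integrating \eqref{ito}, we find on $\Omega_R$
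\[
R\sup_{[\sigma,T]}\Psi(X)+R\int_\sigma^T\psi\|\w\|_V^2\,dt+\int_\sigma^T\|\F\|_2^2\,dt\le CR^2 .
\]
The first term gives $(R^{2\delta}X)^{n+1}\le CR^{1+2\delta}\le CR^2$. Consequently, on $[\sigma,T]$,
\begin{equation}\label{wb}
\|\w\|_2^2\le CR^{-\delta},\quad\psi\le CR^2,\quad\int_\sigma^T\|\w\|_V^2\,dt\le CR,\quad\int_\sigma^T\|\F\|_V^2\,dt\le CR^5 .
\end{equation}

\textit{Step 3. Conclusion.} Note that $1/s_1=\delta/(2s)$. On $\Omega_R$, \eqref{GN} and \eqref{wb} give
\begin{gather*}
\|\w\|_{L_{s_1}(\sigma,T;L_s)}\le CR^{-\delta/s+1/s_1}=CR^{-\delta/(2s)},\\
\|\F\|_{L_2(\sigma,T;L_q)}\le CR^{1-\rho+5\rho/2}\le CR^{1+2\rho}.
\end{gather*}
For large $R$ we may apply Lemma \ref{vort} to \eqref{nudge}. By \eqref{init},
\[
\|\vv\|_{L_\infty(\Oo_T)}+\|\nabla\vv\|_{L_2(L_r)}\le CR^{1+2\rho}.
\]
On $[0,\sigma)$ the field $\w$ is controlled by $Y\le C_1$. Thus $\sup_{[0,T]}\|\w\|_2\le C$ and $\int_0^T\|\w\|_V^2\le CR$. Take $\y^1=\vv$ and $\y^2=\w+\av$. By \eqref{ell} and \eqref{GN}, the left side of \eqref{split} is at most $CR^\gamma$ on $\Omega_R$.

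Let $R_*$ be the least integer $R$, above a fixed large threshold, for which $\Omega_R$ occurs. Then $P(R_*>R)\le C\exp(-cR^{2-2\theta})$. By \eqref{gam}, $\Rr=CR_*^\gamma$ has the required properties.
\end{proof}

\section{Linearized state equation}\label{s4}

Fix $(a,b)\in\A$ with state $\y$, and write $\dG=\dG(t,\y)$. If $\y'$ is any admissible state, define for $\z\in H^1$ and $\ph\in V$
\[
\langle\Lo[\y']\z,\ph\rangle=\nu(\z,\ph)_V+((\y'\cdot\nabla)\z+(\z\cdot\nabla)\y,\ph),\qquad\Lo=\Lo[\y].
\]
The normal trace of $\y'$ is bounded. Integration by parts and \eqref{GN} therefore give, for $\z\in V$,
\begin{gather}
\langle\Lo[\y']\z,\z\rangle\ge\frac\nu2\|\z\|_V^2-(C+\ell(\y))\|\z\|_2^2,\label{coer}\\
\|(\Lo[\y']-\nu A)\z\|_{V'}\le C(1+\|\y\|_4+\|\y'\|_4)\|\z\|_2^{1/2}\|\z\|_V^{1/2}.\label{bound}
\end{gather}

\begin{lemma}\label{lin}
Let $1\le r<r_1<\infty$. Let $\z$ be adapted, with paths in $C([0,T];H)\cap L_2(V)$ and with $\z(0)$ bounded. Suppose that
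\[
d\z+\Lo[\y']\z\,dt=\F\,dt+\Sv\,d\W_t,\qquad\|\Sv\|_2\le K\|\z\|_2+\varsigma .
\]
Put $Q=\|\z(0)\|_2+\|\F\|_{L_2(V')}+\|\varsigma\|_{L_2(0,T)}$. Then $\|\z\|_{\LL_r(\X)}\le C\|Q\|_{L_{r_1}(\Omega)}$.

Moreover, for bounded $\mathcal F_0$-measurable $\z(0)\in H$, $\F\in\LL_{r_1}(L_2(V'))$ and $\Sg\in\LL_{r_1}(L_2(H^m))$, there is a unique such solution of
\begin{equation}\label{fw}
d\z+\Lo\z\,dt=\F\,dt+(\dG\,\z+\Sg)\,d\W_t .
\end{equation}
The same holds with $\dG$ replaced by $0$.
\end{lemma}

\begin{proof}
Put $\xi^2=\exp(-2\Lambda(t)-\gamma t)$, with $\gamma$ large, and
\[
\Theta=\sup_t\xi^2\|\z\|_2^2+\int_0^T\xi^2\big(\nu\|\z\|_V^2+\gamma\|\z\|_2^2\big)dt .
\]
It\^o's formula and \eqref{coer} give $\Theta\le CQ^2+C\sup|M|$, where $M=\int\xi^2(\Sv,\z)\,d\W$. Furthermore $\langle M\rangle_T\le C\Theta(\Theta/\gamma+Q^2)$, with $C$ independent of $\gamma$. After localization, the Burkholder--Davis--Gundy inequality yields $\E\Theta^{r_1/2}\le C\E Q^{r_1}$, provided $\gamma$ is large. By Proposition \ref{exp}, $\xi(T)^{-1}$ has all moments. H\"older's inequality now gives the estimate, and uniqueness follows.

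For existence we may assume, by density, that the data have all moments. Let $\Lo_n=\Lo$ when $\|\y(t)\|_{H^1}\le n$, and $\Lo_n=\nu A$ otherwise. The equation with $\Lo_n$ has a solution $\z_n$ by \cite[Theorem 4.2.4]{LR}, and the estimate just proved is uniform in $n$. For $n'>n$, \eqref{bound} gives
\[
\|(\Lo_n-\Lo_{n'})\z_{n'}\|_{L_2(V')}\le C\big\|(1+\|\y\|_4)1_{\{\|\y\|_{H^1}>n\}}\big\|_{L_4(0,T)}\|\z_{n'}\|_\X .
\]
The right side tends to zero in every $L_r(\Omega)$, $r<\infty$. Hence $(\z_n)$ is Cauchy in $\LL_r(\X)$, and its limit solves \eqref{fw}.
\end{proof}

Let $(f,g)\in\A-(a,b)$, and let $\f$ be its lifting \eqref{lift}. Since $f(0)=0$, we have $\f(0)\in H$. The linearized state is the process $\z$ with $\z-\f\in L_2(V)$ and $\z(0)=0$ that satisfies, for all $\ph\in V$,
\begin{equation}\label{zeq}
d(\z,\ph)+\langle\Lo\z,\ph\rangle\,dt=\nu\int_\Gamma g\,\ph\cdot\ta\,dt+(\dG\,\z,\ph)\,d\W_t .
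\end{equation}
Equivalently, $\z-\f$ solves \eqref{fw} with initial value $-\f(0)$ and
\[
\F=-\partial_t\f-(\y\cdot\nabla)\f-(\f\cdot\nabla)\y,\qquad\Sg=\dG\,\f .
\]
Here $\|\F\|_2\le C(1+\|\y\|_{H^1})$ and $\Sg$ is bounded. So $\z$ exists, is unique, and lies in $\LL_r(\X)$ for all $r<\infty$.

\section{G\^ateaux differentiability of the control-to-state mapping}\label{s5}

\begin{proposition}\label{gat}
For $0<\eps\le1$ let $\y_\eps$ be the state corresponding to $(a,b)+\eps(f,g)$. Then $\z_\eps=(\y_\eps-\y)/\eps$ converges to $\z$ in $\LL_r(\X)$ as $\eps\to0$, for every $r<\infty$.
\end{proposition}

\begin{proof}
The process $\z_\eps-\f$ satisfies the first equation of Lemma \ref{lin} with $\y'=\y_\eps$ and
\[
\F=-\partial_t\f-(\y_\eps\cdot\nabla)\f-(\f\cdot\nabla)\y,\qquad\varsigma=K\|\f\|_2 .
\]
By Lemmas \ref{energy} and \ref{lin}, $\z_\eps$ is bounded in every $\LL_r(\X)$.

Next, $\z_\eps-\z$ satisfies the same equation with $\y'=\y$, zero initial value, and
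\[
\F=-\eps(\z_\eps\cdot\nabla)\z_\eps,\qquad
\varsigma=\Big\|\frac{\G(t,\y+\eps\z)-\G(t,\y)}\eps-\dG\,\z\Big\|_2 .
\]
Integration by parts gives $\|\F\|_{L_2(V')}\le C\eps(1+\|\z_\eps\|_\X^2)$. Also $\varsigma\to0$ pointwise and $\varsigma\le2K\|\z\|_2$. Lemma \ref{lin} and dominated convergence finish the proof.
\end{proof}

\section{Adjoint equation}\label{s6}

The adjoint system with source $\U$ is
\begin{equation}\label{adj}
\begin{cases}
-d\p=[\nu\Delta\p+2D(\p)\y-\nabla\pi+\U+(\dG)^*\q]\,dt-\q\,d\W_t&\text{in }\Oo_T,\\
\dv\p=0&\text{in }\Oo_T,\\
\p\cdot\n=0,\qquad[2D(\p)\n+(\alpha+a/\nu)\p]\cdot\ta=0&\text{on }\Gamma_T,\\
\p(T)=0&\text{in }\Oo .
\end{cases}
\end{equation}
We normalize $\pi$ to have zero mean. A \emph{solution of order $j$} is a solution with
\[
\p\in\LL_j\big(C([0,T];V)\cap L_2(H^2)\big),\quad\q\in\LL_j(L_2(V^m)),\quad\pi\in\LL_j(L_2(H^1)).
\]

We first record a Green formula. Let $\p\in H^2\cap V$ satisfy the boundary conditions in \eqref{adj}, let $\pi\in H^1$, and let $\z\in H^1$ be divergence free with $\z\cdot\n=f$. Then
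\begin{align*}
\nu(\Delta\p,\z)&=-\nu(\z,\p)_V+\int_\Gamma\big[2\nu f\,(D(\p)\n)\cdot\n-a\,\p\cdot\z\big],\\
(2D(\p)\y,\z)&=-((\y\cdot\nabla)\z+(\z\cdot\nabla)\y,\p)+\int_\Gamma[a\,\p\cdot\z+f\,\p\cdot\y].
\end{align*}
Put $\mathfrak s=\pi-\p\cdot\y-2\nu(D(\p)\n)\cdot\n$. Adding the two identities gives
\begin{equation}\label{green}
(\nu\Delta\p+2D(\p)\y-\nabla\pi,\z)=-\langle\Lo\z,\p\rangle-\int_\Gamma f\,\mathfrak s .
\end{equation}

\begin{lemma}\label{path}
Almost surely, for every $\Ph\in L_2(\Oo_T)$ the equation
\[
-\partial_t\tilde\p=\nu\Delta\tilde\p+2D(\tilde\p)\y-\nabla\tilde\pi+\Ph,
\]
with the divergence, boundary and terminal conditions of \eqref{adj}, has a unique solution satisfying
\[
\|\tilde\p\|_\Y+\|\tilde\pi\|_{L_2(H^1)}\le Ce^{C\Rr}\|\Ph\|_{L_2(\Oo_T)} .
\]
\end{lemma}

\begin{proof}
Reverse time and denote the unknown by $\xv$. Put
\[
E(t)=\sup_{[0,t]}\|\xv\|_V^2+\int_0^t\big(\|\partial_t\xv\|_2^2+\|\xv\|_{H^2}^2\big).
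\]
First omit the term $2D(\xv)\y$. The problem is then
\[
(\partial_t\xv,\ph)+\nu(\xv,\ph)_V+\int_\Gamma a\,\xv\cdot\ph=(\Ph,\ph)\quad(\ph\in V),\qquad\xv(0)=0 .
\]
We claim that
\begin{equation}\label{mr}
E(t)\le C\int_0^t\|\Ph\|_2^2 .
\end{equation}
By reflection and mollification in time, which preserve the bounds on $a$, we may assume that $\partial_ta$ is a bounded function. Test the Galerkin system with $\xv$ and with $\partial_t\xv$, use \eqref{GN}, and pass to the limit. This gives $\sup_{[0,t]}\|\xv\|_2^2+\int_0^t\|\xv\|_V^2\le C\int_0^t\|\Ph\|_2^2$ and
\[
\sup_{[0,t]}\|\xv\|_V^2+\int_0^t\|\partial_t\xv\|_2^2\le C\int_0^t\Big(\|\Ph\|_2^2+\Big|\int_\Gamma\partial_ta\,|\xv|^2\Big|\Big).
\]
The function $a$ is the trace of a $W^1_p$ function, so it is a multiplier on $H^{1/2}(\Gamma)$. Thus \eqref{stokes} gives $\|\xv\|_{H^2}\le C(\|\partial_t\xv\|_2+\|\Ph\|_2+\|\xv\|_V)$. Moreover,
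\[
\Big|\int_\Gamma\partial_ta\,|\xv|^2\Big|\le C\big\||\xv|^2\big\|_{H^1}\le C\|\xv\|_{H^2}\|\xv\|_V ,
\]
where only the $H^{-1/2}$ norm of $\partial_ta$ is used. Young's inequality now proves \eqref{mr}.

To restore the omitted term, use $\|D(\xv)\y\|_2^2\le\eps\|\xv\|_{H^2}^2+C_\eps\|\y\|_4^4\|\xv\|_V^2$. By \eqref{mr}, Picard's iteration is a contraction for the squared norm $\sup_tE(t)\exp(-\gamma\int_0^t\|\y\|_4^4)$ when $\gamma$ is large. This gives a unique solution in $\Y$.

It remains to improve the constant. By \eqref{green} and \eqref{coer},
\[
\int_0^T\|\xv\|_V^2\le Ce^{2\Lambda(T)}\int_0^T\|\Ph\|_2^2 .
\]
The splitting \eqref{split} gives
\[
\|D(\xv)\y\|_2^2\le C\Rr^2\|\xv\|_V^2+\eps\|\xv\|_{H^2}^2+C_\eps\|\y^2\|_4^4\|\xv\|_V^2 .
\]
Inserting these bounds in \eqref{mr}, we get
\[
E(t)\le Ce^{C\Rr}\|\Ph\|_{L_2(\Oo_T)}^2+C\int_0^t\|\y^2\|_4^4\,E .
\]
Gr\"onwall's lemma and \eqref{split} give the bound for $\tilde\p$. The bound for the pressure follows from \eqref{stokes}.
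\end{proof}

\begin{proposition}\label{adjprop}
Let $\U\in\LL_k(L_2(\Oo_T))$ with $1<k<\infty$. Then \eqref{adj} has a solution that is of order $j$ for every $j\in(1,k)$, with norms at most $C_j\|\U\|_{\LL_k(L_2(\Oo_T))}$. It is the only solution of any order $j>1$.
\end{proposition}

\begin{proof}
We use Stein's inequality \cite{St}: for a Hilbert space $X$ and $1<j<\infty$, the predictable projection $\Ph(t)\mapsto\E_t\Ph(t)$ is bounded on $L_j(\Omega;L_2(X))$. In particular the dual of $\LL_{j'}(L_2(X))$ is $\LL_j(L_2(X'))$.

\textit{Step 1. Transposition.} Let $1<j<k$, so that $k'<j'$. Let $\z$ solve \eqref{fw} with $\z(0)=0$. By Lemma \ref{lin}, $\E\int_0^T(\z,\U)$ is a bounded linear functional of $(\F,\Sg)\in\LL_{j'}(L_2(V'\times H^m))$. Hence there is a unique $(\p,\q)\in\LL_j(L_2(V\times H^m))$ such that
\begin{equation}\label{transp}
\E\int_0^T(\z,\U)\,dt=\E\int_0^T[\langle\F,\p\rangle+(\Sg,\q)]\,dt .
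\end{equation}
This pair does not depend on $j$.

\textit{Step 2. Identification.} Apply Lemma \ref{path} with $\Ph=\U+(\dG)^*\q$. The solution is measurable, being a limit of measurable approximations. By Proposition \ref{exp}, its norms lie in $L_j(\Omega)$ for all $j<k$.

Let $\bar\p$, $\pi$ and $\N$ be the predictable projections of $\tilde\p$, $\tilde\pi$ and $-\partial_t\tilde\p$. The processes $\y$, $a$ and $\Ph$ are predictable. Therefore $\bar\p$ satisfies the boundary conditions in \eqref{adj}, and
\[
\N=\nu\Delta\bar\p+2D(\bar\p)\y-\nabla\pi+\Ph,\qquad\bar\p(t)=\E_t\int_t^T\N\,ds .
\]
By martingale representation, $-d\bar\p=\N\,dt-\bar\q\,d\W_t$ for some $\bar\q\in\LL_j(L_2(H^m))$.

Take $(\F,\Sg)$ with all moments finite, and apply It\^o's formula to $(\z,\bar\p)$. The stochastic integrals are martingales by H\"older's inequality. Using \eqref{green} with $f=0$, we obtain
\begin{equation}\label{id}
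\E\int_0^T(\z,\U)\,dt=\E\int_0^T[\langle\F,\bar\p\rangle+(\Sg,\bar\q)+(\dG\,\z,\bar\q-\q)]\,dt .
\end{equation}
Subtract \eqref{transp} and put $\Sv=\dG\,\z+\Sg$:
\[
\E\int_0^T[\langle\F,\bar\p-\p\rangle+(\Sv,\bar\q-\q)]\,dt=0 .
\]
Any bounded predictable pair $(\F,\Sv)$ can occur here: solve $d\z+\Lo\z\,dt=\F\,dt+\Sv\,d\W_t$ and set $\Sg=\Sv-\dG\,\z$. Hence $(\bar\p,\bar\q)=(\p,\q)$, and \eqref{adj} holds.

The computation leading to \eqref{id} also shows that every solution of order $j>1$ satisfies \eqref{transp} for bounded data. This proves uniqueness.

\textit{Step 3. Regularity.} Stein's inequality bounds $\p$, $\pi$ and $\N$ in $\LL_j$ with values in $L_2(H^2)$, $L_2(H^1)$ and $L_2(H)$, respectively. Since $\p(t)=\E_t\tilde\p(t)$, Doob's inequality bounds $\sup_t\|\p\|_V$ in $L_j(\Omega)$. All martingales of our filtration are continuous. Approximating $\tilde\p$ by piecewise linear functions of time and using Doob's inequality again, we see that $\p$ is continuous in $V$.

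To treat $\q$, extend the fields to $\mathbb R^2$ by one operator that is bounded on $L_2$, $H^1$ and $H^2$, and mollify in space. Call the results $\p_n,\N_n,\q_n$. It\^o's formula for $\|\nabla\p_n\|_2^2$ gives
\[
\int_0^T\|\nabla\q_n\|_2^2\,dt\le C\|\p\|_{L_2(H^2)}\|\N\|_{L_2(H)}+2\Big|\int_0^T(\nabla\p_n,\nabla\q_n)\,d\W_t\Big| .
\]
The Burkholder--Davis--Gundy and Young inequalities, with the bound on $\sup_t\|\p\|_V$, bound the left side in $L_{j/2}(\Omega)$ uniformly in $n$. Thus $\q\in\LL_j(L_2(V^m))$.
\end{proof}

\section{Duality property}\label{s7}

\begin{proposition}\label{dual}
Let $\z$ solve \eqref{zeq} and let $(\p,\q,\pi)$ be a solution of \eqref{adj} of order $j>1$. Then
\[
\E\int_0^T(\z,\U)\,dt=\E\int_{\Gamma_T}(f\,\mathfrak s+\nu g\,\p\cdot\ta).
\]
\end{proposition}

\begin{proof}
Let $\N$ be the expression in square brackets in the first line of \eqref{adj}. Apply It\^o's formula to $(\z-\f,\p)$ in the triple $V\subset H\subset V'$, and to $(\f,\p)$ in $L_2$. The sum is
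\begin{multline*}
d(\z,\p)=\Big[-\langle\Lo\z,\p\rangle+\nu\int_\Gamma g\,\p\cdot\ta-(\z,\N)+(\dG\,\z,\q)\Big]dt\\
+[(\z,\q)+(\dG\,\z,\p)]\,d\W_t .
\end{multline*}
By \eqref{green}, the drift equals $\int_\Gamma(f\mathfrak s+\nu g\,\p\cdot\ta)-(\z,\U)$. Since $\|\y\|_\X$ and $\|\z\|_\X$ have all moments, the drift is integrable and the stochastic integral is a martingale. Integrate over $(0,T)$ and use $\z(0)=\p(T)=0$.
\end{proof}

\section{Main result. First-order optimality condition}\label{s8}

\begin{theorem}\label{main}
Let $\nu,\alpha,T>0$ be arbitrary and assume {\rm(H1)--(H3)}. Let $(\hat a,\hat b)$ be a solution of $(\mathcal P)$, with state $\hat\y$. Then the adjoint system \eqref{adj} with $\y=\hat\y$, $a=\hat a$ and $\U=\hat\y-\y_d$ has a unique solution $(\hat\p,\hat\q,\hat\pi)$, of every order $j\in(1,k)$. For all $(a,b)\in\A$,
\begin{multline}\label{VI}
\E\int_{\Gamma_T}\Big\{(a-\hat a)\big[\hat\pi-\hat\p\cdot\hat\y-2\nu(D(\hat\p)\n)\cdot\n+\lambda_1\hat a\big]\\
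+(b-\hat b)\big[\nu\,\hat\p\cdot\ta+\lambda_2\hat b\big]\Big\}\ge0 .
\end{multline}
\end{theorem}

\begin{proof}
By Lemma \ref{energy}, $\U\in\LL_k(L_2(\Oo_T))$, so Proposition \ref{adjprop} gives the adjoint state. Put $(f,g)=(a-\hat a,b-\hat b)$. By convexity of $\A$, optimality and Proposition \ref{gat},
\[
0\le\lim_{\eps\downarrow0}\frac{J(\hat a+\eps f,\hat b+\eps g)-J(\hat a,\hat b)}\eps
=\E\int_0^T(\z,\U)\,dt+\E\int_{\Gamma_T}(\lambda_1\hat af+\lambda_2\hat bg).
\]
Proposition \ref{dual} turns this into \eqref{VI}.
\end{proof}

\begin{remark}\rm
For $k>2$ we may take $j=2$, which is the class considered in \cite{CC25}; the adjoint estimates there use $k=4$. Compactness of $\A$ is not needed. If $\A$ is not convex, the theorem applies to each segment in $\A$ issuing from $(\hat a,\hat b)$.
\end{remark}

\section{Sharpness of the growth condition}\label{s9}

In this section $\Oo$ is the unit disc, $\alpha=2$ and $m=1$. By \eqref{bc}, the homogeneous Navier condition says that the vorticity vanishes on $\Gamma$. Let $\B=\nabla^\perp\Delta^{-1}$, where $\Delta$ is the Dirichlet Laplacian and $\nabla^\perp=(-\partial_2,\partial_1)$. In polar coordinates $(r,\vartheta)$, put
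\[
\phi=2x_1x_2,\qquad\text{so that}\qquad\nabla\phi=\nabla^\perp(r^2\cos2\vartheta).
\]

\begin{theorem}\label{counter}
Let $\nu,T,\lambda_1,\lambda_2>0$. Consider either of the following noises:
\begin{enumerate}
\item[(a)] a suitable $\G$, smooth and Lipschitz in $\y$, with $\|\G(t,\y)\|_2\le K(1+\|\y\|_2)^{1/2}$;
\item[(b)] $\G(t,\y)=L\,\Pj\y$, with any $L\ne0$.
\end{enumerate}
There are a smooth deterministic $\y_0$ and a compact segment $\A$ of deterministic controls centred at $0$, satisfying {\rm(H1)}, and a target satisfying {\rm(H3)} for every $k$, such that:
\begin{enumerate}
\item[(1)] $(\hat a,\hat b)=0$ is the unique solution of $(\mathcal P)$;
\item[(2)] the adjoint system has the solution $(\hat\p,\hat\q,\hat\pi)=(0,0,\phi)$;
\item[(3)] inequality \eqref{VI} fails for this solution.
\end{enumerate}
In case {\rm(a)}, \eqref{VI} fails for every adjoint solution of order $j>1$.
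\end{theorem}

We shall see that rare large flows give the cost a cusp at $0$. We first construct an unstable vortex.

For a radial function $\bar\omega$ that is constant near $0$, put $\varpi(r)=r^{-2}\int_0^rs\,\bar\omega(s)\,ds$. For $\operatorname{Im}c>0$, let $\psi(r;c)$ be the solution of Rayleigh's equation
\begin{equation}\label{ray}
\psi''+\frac{\psi'}r-\frac{4\psi}{r^2}=\frac{\bar\omega'\,\psi}{r(\varpi-c)}
\end{equation}
that equals $r^2$ near $0$.

\begin{lemma}\label{vortex}
There are a radial $\bar\omega\in C_c^\infty(\Oo)$, constant near $0$, and a number $c_*$ with $\operatorname{Im}c_*>0$, such that $\psi(1;c_*)=0$.
\end{lemma}

\begin{proof}
The function $\psi$ is determined by the Volterra equation
\[
\psi(r)=r^2+\frac14\int_0^r\Big(\frac{r^2}{s^2}-\frac{s^2}{r^2}\Big)\frac{\psi(s)}{\varpi(s)-c}\,d\bar\omega(s).
\]
This also makes sense for step functions $\bar\omega$. The function $\psi(1;c)$ is holomorphic in $c$ and tends to $1$ as $c\to\infty$.

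Take a step function that vanishes for $r>1/2$ and has jumps $d_1=1$ at $r_1=1/4$ and $d_2=-d$ at $r_2=1/2$. Then $\varpi(r_2)-\varpi(r_1)=3/8$. The Dirichlet Green function for \eqref{ray} is
\[
g(r,s)=\frac14\Big[\Big(\frac{r\wedge s}{r\vee s}\Big)^2-r^2s^2\Big].
\]
Put $g_{ij}=g(r_i,r_j)\in(0,1/4)$. Let $c$ be a non-real eigenvalue of the matrix $(\varpi(r_i)\delta_{ij}+g_{ij}d_j)$, with eigenvector $(x_1,x_2)$. Then $-\sum_jg(r,r_j)d_jx_j$ takes the value $(\varpi(r_i)-c)x_i$ at $r_i$. It is thus a nonzero multiple of $\psi(r;c)$, and it vanishes at $r=1$.

For $d=(3/8-g_{11})/g_{22}>0$ the two diagonal entries of the matrix coincide. Its eigenvalues then have imaginary parts $\pm\sqrt d\,g_{12}\ne0$.

Now mollify the step function. The measures $d\bar\omega$ converge weakly with bounded total variation, and $\varpi$ converges uniformly. By Gr\"onwall's lemma the corresponding functions $\psi$ are uniformly Lipschitz in $r$, locally uniformly in $c$. They therefore converge to the solution for the step function. Hurwitz's theorem completes the proof.
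\end{proof}

Fix this $\bar\omega$ and let $\e=\B\bar\omega$. It is a smooth circular flow with angular velocity $\varpi$. The next lemma shows that its instability survives small viscosity and small changes of the coefficients.

\begin{lemma}\label{cone}
There are $\delta\in(0,1)$ and $s_0,c_2>0$ with the following property. Let $n\in\mathbb N$, $S=ns_0$ and $\gamma\in\mathbb R$. Let $\zeta\in C([0,S];L_2)\cap L_2(0,S;H^1_0)$ satisfy $\zeta(0)=0$ and
\[
\partial_s\zeta+\bv\cdot\nabla\zeta-\eta\Delta\zeta+(\mu(s)\B\zeta+\gamma s\nabla\phi)\cdot\nabla\tilde\omega(s)=0 .
\]
Assume that $\bv\in L_4((0,S)\times\Oo)$ is divergence free, that $0<\eta\le\delta$, and that for all $s$
\[
\|\bv(s)-\e\|_2\le\delta,\qquad|\mu(s)-1|\le\delta,\qquad\|\nabla\tilde\omega(s)-\nabla\bar\omega\|_\infty\le\delta .
\]
Then $\|\zeta(S)\|_2+|\gamma|(1+S)\ge c_22^n|\gamma|$.
\end{lemma}

\begin{proof}
\textit{Step 1. The limit operator.} On the complex Hilbert space of triples $Z=(\zeta,\xi_0,\xi_1)\in L_2\times\mathbb C^2$, define
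\[
\M Z=(-\e\cdot\nabla\zeta,0,0)+\K Z,\qquad\K Z=\big(-(\B\zeta+\xi_0\nabla\phi)\cdot\nabla\bar\omega,\ \xi_1,\ 0\big).
\]
The first term generates a unitary group and $\K$ is compact. Hence the essential growth bound of $\M$ is at most $0$, and each half-plane $\operatorname{Re}\lambda\ge\beta>0$ contains only finitely many spectral points, all of finite algebraic multiplicity \cite[Proposition IV.2.12 and Theorem V.3.1]{EN}.

Put $\lambda_*=-2ic_*$. Choose $0<\beta<\operatorname{Re}\lambda_*$ so that there is no spectrum on the line $\operatorname{Re}\lambda=\beta$. Let $\Pi$ be the finite-rank spectral projection for $\operatorname{Re}\lambda>\beta$. For some $\beta'>\beta$ and all $s\ge0$,
\begin{equation}\label{dich}
\|e^{s\M}(1-\Pi)\|\le Ce^{\beta s},\qquad\|e^{-s\M}\Pi\|\le Ce^{-\beta's}.
\end{equation}

We claim that $\Pi Z_*\ne0$ for $Z_*=(0,0,1)$. Otherwise $(\lambda_*-\M)Z=Z_*$ has a solution, and necessarily $\xi_0=\lambda_*^{-2}$. Let $\Psi(r)$ be the coefficient of $e^{2i\vartheta}$ in $\Delta^{-1}\zeta+\xi_0r^2\cos2\vartheta$. The first component of the equation says that $\Psi$ solves \eqref{ray} with $c=c_*$. Being regular at $0$, $\Psi$ is a multiple of $\psi(\cdot;c_*)$. But $\Psi(1)=\xi_0/2\ne0$, which contradicts Lemma \ref{vortex}.

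\textit{Step 2. An invariant cone.} Adjoin the equations $\xi_0'=\xi_1$ and $\xi_1'=0$ to the equation of the lemma, with $\xi_0$ in place of $\gamma s$. Let $\K_s$ be $\K$ with the coefficients $\mu(s)$ and $\tilde\omega(s)$, so that $\|\K_s-\K\|\le C\delta$. Transport and diffusion do not increase the $L_2$ norm. Therefore
\begin{equation}\label{Zen}
\|Z(s)\|\le\|Z(0)\|+\int_0^s\|\K_{s'}Z(s')\|\,ds' .
\end{equation}
We claim that, for suitable $N\ge1/\|\Pi Z_*\|$, $s_0$ and $\delta$, the inequality $\|Z(0)\|\le N\|\Pi Z(0)\|$ implies
\begin{equation}\label{inv}
\|Z(s_0)\|\le N\|\Pi Z(s_0)\|,\qquad\|\Pi Z(s_0)\|\ge2\|\Pi Z(0)\| .
\end{equation}

Fix $N$ and $s_0$. Consider solutions $Z_i$ with $\delta_i\to0$, $\|\Pi Z_i(0)\|=1$ and $\|Z_i(0)\|\le N$. They are bounded on $[0,s_0]$ by \eqref{Zen}, and $\partial_s\zeta_i$ is bounded in $H^{-3}$. Along a subsequence, $Z_i(s)$ converges weakly for every $s$. The limit solves $Z'=\M Z$ in distributions. Since $\e$ is smooth and tangent to circles, this solution is unique. So the limit is $e^{s\M}x$, with $\|\Pi x\|=1$ and $\|x\|\le N$.

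As $\Pi$ and $\K$ are compact, \eqref{dich} and \eqref{Zen} give
\begin{gather*}
\|\Pi Z_i(s_0)\|\to\varrho:=\|e^{s_0\M}\Pi x\|\ge c\,e^{\beta's_0},\\
\limsup_i\|Z_i(s_0)\|\le N+\int_0^{s_0}\|\K e^{s\M}x\|\,ds\le C_2\varrho+C_2Ne^{\beta s_0}.
\end{gather*}
Here $c$ and $C_2$ do not depend on $N$ or $s_0$. Choose $N>2C_2$ with $N\ge1/\|\Pi Z_*\|$. Then choose $s_0$ so large that $c\,e^{\beta's_0}>\max(2,2C_2e^{\beta s_0})$. Both inequalities in \eqref{inv} are now strict in the limit along the subsequence. Hence there can be no sequence of counterexamples with $\delta_i\to0$, and the claim follows.

Starting from $Z(0)=\gamma Z_*$ and applying \eqref{inv} $n$ times proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{counter}]
\textit{Step 1. The data.} Let $\e(t)=e^{-\nu tA}\e=\B\bar\omega(t)$, where $\bar\omega(t)$ is the radial solution of the Dirichlet heat equation starting from $\bar\omega$. Choose $t_1\in(0,T/2]$ such that
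\[
\|\e(t)-\e\|_2+\|\nabla\bar\omega(t)-\nabla\bar\omega\|_\infty\le\delta/4\quad\text{on }[0,2t_1].
\]
In case (a), take $\y_0=0$ and
\[
\G(t,\y)=L\,1_{\{t\le t_1\}}\Big(1+\frac{(\y,\e(t))^2}{\|\e(t)\|_2^4}\Big)^{1/4}\e(t),
\]
with $L$ to be chosen. In case (b), take $\y_0=\e$.

The convective term of a circular flow is a gradient. So the uncontrolled state is $\y=X(t)\e(t)$, where
\begin{align*}
&\text{(a)}\quad dX=L1_{\{t\le t_1\}}(1+X^2)^{1/4}\,d\W_t,\quad X(0)=0;\\
&\text{(b)}\quad X(t)=\exp(L\W_t-L^2t/2).
\end{align*}
Set $\y_d=\y-\nabla\phi$ and $\chi(t)=(t-t_1)_+$. Define
\[
f=\chi\,\partial_\n\phi,\qquad g=\chi\,[2D(\nabla\phi)\n+2\nabla\phi]\cdot\ta .
\]
The lifting of $(f,g)$ is $\chi\nabla\phi$. Let $\y_\eps$ be the state for the control $\eps(f,g)$. Then $\y_\eps=\y$ on $[0,t_1]$. Also $\y_\eps-\y-\eps\chi\nabla\phi\in H$, and $H$ is orthogonal to $\nabla\phi$. Hence, with $C_3=\|\nabla\phi\|_2^2\int_0^T\chi\,dt>0$,
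\begin{equation}\label{Jeps}
J(\eps f,\eps g)-J(0,0)\ge\frac12\,\E\int_0^T\|\y_\eps-\y\|_2^2\,dt+C_3\eps .
\end{equation}

\textit{Step 2. Amplification.} Put $R=X(t_1)$. For $t\ge t_1$ we have $X(t)=R\mu(t)$. In case (a), $\mu=1$. In case (b), $\mu$ is a geometric Brownian motion starting from $1$ and independent of $\mathcal F_{t_1}$. The event
\[
E_0=\Big\{\sup_{[t_1,2t_1]}|\mu-1|\le\frac\delta{4(1+\|\e\|_2)}\Big\}
\]
has positive probability and is independent of $R$.

By It\^o's formula, $\mathbf d=(\y_\eps-\y-\eps\chi\nabla\phi)/\mu$ solves on $[t_1,T]$ a pathwise equation of the form \eqref{oseen}. Its drift is $\y_\eps$, its force is in $L_2$, and its initial value is zero. So $\mathbf d\in L_2(t_1,T;D(A))$. Then $\zeta=\curl\mathbf d$ vanishes on $\Gamma$ and satisfies
\begin{equation}\label{zeta}
\begin{gathered}
\partial_t\zeta+\y_\eps\cdot\nabla\zeta-\nu\Delta\zeta+R\,(\y_\eps-\y)\cdot\nabla\bar\omega(t)=0,\\
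\y_\eps-\y=\mu\B\zeta+\eps\chi\nabla\phi .
\end{gathered}
\end{equation}
Put $C_*=4s_0/t_1$ and $R_\eps=C_*\log(1/|\eps|)$. We claim that, for small $\eps\ne0$,
\begin{equation}\label{big}
\sup_{[t_1,2t_1]}\|\zeta\|_2>1\qquad\text{on }E_0\cap\{R\ge R_\eps\}.
\end{equation}
Suppose not. In the time variable $s=R(t-t_1)$, equation \eqref{zeta} is the equation of Lemma \ref{cone}, with $\bv=\y_\eps/R$, $\eta=\nu/R$ and $\gamma=\eps/R$. The hypotheses of that lemma hold for large $R$, because $\|\bv-\e\|_2\le\delta/2+C/R$. With $n=\lfloor Rt_1/s_0\rfloor$ we obtain
\[
C\ge\frac{c_22^n|\eps|}R\ge|\eps|\,e^{Rt_1/(2s_0)}\ge\frac1{|\eps|} .
\]
This is false for small $\eps$, so \eqref{big} holds.

The energy inequality for \eqref{zeta} gives $\|\zeta(t)\|_2\le CR\int_{t_1}^t\|\y_\eps-\y\|_2\,dt'$. Together with \eqref{big}, this yields
\begin{equation}\label{low}
\E\int_0^T\|\y_\eps-\y\|_2^2\,dt\ge c\,R_\eps^{-2}\,P\big(R_\eps\le X(t_1)\le2R_\eps\big).
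\end{equation}

\textit{Step 3. The probability of a large flow.} In case (a), let $\Xi(x)=\int_0^x(1+s^2)^{-1/4}ds$. It\^o's formula gives $|\Xi(X(t_1))-L\W_{t_1}|\le L^2t_1$. For $x>0$ we have $\Xi(x)\le2\sqrt x$, and $\Xi(2x)-\Xi(x)\to\infty$ as $x\to\infty$. Hence, for large $x$,
\[
P(x\le X(t_1)\le2x)\ge c\exp\big(-3x/(L^2t_1)\big).
\]
The constant $C_*$ does not depend on $L$, so we may choose $L^2=9C_*/t_1$. The probability in \eqref{low} is then at least $c|\eps|^{1/3}$. In case (b), for any $L\neq0$, it is at least $c\exp(-C\log^2R_\eps)$. In both cases
\[
\E\int_0^T\|\y_\eps-\y\|_2^2\,dt\ge|\eps|^{1/2}\quad\text{for small }|\eps| .
\]

\textit{Step 4. Conclusion.} Take $\A=\{\eps(f,g):|\eps|\le\eps_0\}$ with $\eps_0$ small. By \eqref{Jeps}, $0$ is the unique minimizer. The adjoint source is $\U=\nabla\phi$, so $(0,0,\phi)$ solves \eqref{adj}. For this solution and $(a,b)=\eps(f,g)$, the left side of \eqref{VI} equals
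\[
\eps\int_{\Gamma_T}\chi\,\phi\,\partial_\n\phi=C_3\eps ,
\]
which is negative for $\eps<0$.

Finally, in case (a), take any adjoint solution of order $j>1$. Let $E_n=\{|X(t_1)|\le n\}$. The linearized state $\z$ in the direction $1_{E_n}(f,g)$ vanishes before $t_1$ and outside $E_n$. It is bounded in $\X$, because on $E_n\times(t_1,T]$ the coefficients are bounded and $\G=0$. The proof of Proposition \ref{dual} therefore applies, and it gives
\[
\E\,1_{E_n}\int_{\Gamma_T}(f\,\mathfrak s+\nu g\,\p\cdot\ta)=\E\int_0^T(\z,\nabla\phi)\,dt=C_3P(E_n).
\]
Letting $n\to\infty$, we see that the left side of \eqref{VI} is again $C_3\eps$.
\end{proof}

\end{document}
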